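\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Int}{int}

\title[Gaussian self-intersection numbers on closed surfaces]{A Short Proof of the Gaussian Law for Self-Intersection Numbers on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choose a free homotopy class of loops on a closed orientable surface of genus at least two, uniformly among the classes of word length $n$. Wroten proved that its self-intersection number, centered and divided by $n^{3/2}$, tends to a nondegenerate Gaussian. We give a short proof that treats every genus at once. One estimate of a visual angle cuts a typical curve into pieces that can be sampled independently. The intersection number is bilinear in these pieces up to a small error, and the Efron--Stein inequality reduces the theorem to the classical central limit theorem. The variance is positive because resolving a crossing lowers intersection numbers.
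\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cohen and Lustig showed in 1987 how to read the self-intersection number of a curve from a word that represents it \cite{cohen-lustig,lustig}. Two decades later, Chas tabulated these numbers for all curves of a fixed word length on the doubly punctured plane and saw a bell curve \cite{chas}. Chas and Lalley then proved a Gaussian limit law for surfaces with boundary, where the fundamental group is free \cite{chas-lalley}.

On a closed surface the relator gets in the way, since a class may have many shortest words. Lalley remarked that the thermodynamic methods of \cite{lalley} could be adapted to this case, and Wroten gave a proof \cite{wroten}, written out for genus two. He codes conjugacy classes by a Markov chain with $88$ states, uses Lustig's algorithm to express the self-intersection number as a U-statistic of the chain, and applies the Chas--Lalley limit theorem for such statistics. To show that the variance is positive, he verifies a cohomological criterion by comparing Parry measures of cylinder sets term by term.

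The proof below needs no list of states, no intersection algorithm, no limit theorem for dependent variables and no thermodynamic formalism. We mark a curve only when it passes between two fixed opposite sides of the fundamental polygon, extended to infinity. The pieces between marks generate a free semigroup that meets almost every conjugacy class (Section \ref{sec:gates}). We never compute an intersection number; two inequalities are all we need (Section \ref{sec:int}). Besides elementary hyperbolic geometry and probability, we quote four classical results: closed geodesics minimize self-intersection, the renewal theorem, the Efron--Stein inequality, and the central limit theorem for i.i.d.\ variables.

Several ingredients have precedents. Word length is measured by counting walls in \cite{wroten}, and the two walls of our gate are strongly separated in the sense of Behrstock and Charney \cite{bc}. Ha\"issinsky, Mathieu and M\"uller built a renewal structure for random walks on surface groups \cite{hmm}. Gekhtman, Taylor and Tiozzo proved counting limit theorems using the semigroup of loops in an automaton \cite{gtt}; Lemma \ref{padding} plays the role of their thickness condition. The weights we put on pieces are those Kesten used for self-avoiding walks \cite{kesten}. The use of the Efron--Stein inequality on almost additive quantities is borrowed from Mathieu and Sisto \cite{ms}, and is applied here to an almost quadratic one.

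Here is the precise statement. Let $S$ be a closed orientable surface of genus $g\ge2$. Give $G=\pi_1(S)$ any presentation arising from a tessellation of the hyperbolic plane by fundamental $4g$-gons, $4g$ around each vertex. Let $F_n$ be the set of conjugacy classes whose shortest representatives have length $n$. Let $N(\alpha)$ be the least number of transverse double points of a loop in the class $\alpha$, and let $N_n$ be its value at a uniformly chosen $\alpha\in F_n$. Theorem \ref{Main} provides constants $\kappa$ and $\sigma$, depending only on the presentation, with
$$\frac{N_n-\kappa n^2}{n^{3/2}}\Longrightarrow \mathrm{Normal}(0,\sigma^2),$$
and Theorem \ref{variance} shows that $\sigma>0$.

\section{The Free Semigroup for Gates}\label{sec:gates}

We may take the fundamental polygon to be regular, with angles $\pi/2g$. Let $T$ be its \emph{interior} and $o$ its center. The group $G$ acts by orientation-preserving isometries and permutes the \emph{tiles} $uT$ simply transitively. The set $\Omega$ of generators and inverses consists of the $4g$ elements $s$ for which $sT$ and $T$ share a side. We write $|u|$ for word length and $[x,y]$ for the directed hyperbolic segment. The axis of an element $w\ne1$ is directed the way $w$ translates it.

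\subsection{Gates and the Fundamental Group}

An even number of sides meet at each vertex, so the sides line up into complete geodesics, which we call \emph{walls}. We have
\begin{equation}\label{walls}
|u^{-1}v|=\#\{\text{walls separating $uT$ from $vT$}\}.
\end{equation}
Indeed, a step to an adjacent tile crosses one wall, and a segment from $uT$ to $vT$ that avoids the vertices crosses each separating wall once and no other wall.

For $s\in\Omega$, let $H_s$ be the closed half-plane that contains $sT$ and is bounded by the wall between $T$ and $sT$. By \eqref{walls}, $|s^{-1}u|$ equals $|u|-1$ if $uo\in H_s$, and $|u|+1$ otherwise. So $uo\in H_s$ exactly when some shortest word for $u$ begins with $s$. Fix letters $s_-$ and $s_+$ belonging to opposite sides of $T$, and put $H^\pm=H_{s_\pm}$.

\begin{lem}[Gate Lemma]\label{gate}
A path from $H^-$ to $H^+$ made of one or two geodesic segments meets $T$.
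\end{lem}

\begin{proof}
The inradius $\rho$ of $T$ satisfies $\cosh\rho=\cot(\pi/4g)\ge1+\sqrt2>2$. Seen from $o$, a half-plane at distance $d$ lies within the angle $\arcsin(1/\cosh d)$ of the direction of its nearest point. For $d\ge\rho$ this angle is less than $\pi/6$. Hence a point of $H^-$ and a point of $H^+$ subtend more than $2\pi/3$ at $o$. A segment that misses $T$ lies in a half-plane at distance at least $\rho$ from $o$, so it subtends less than $\pi/3$. Two such segments cannot join $H^-$ to $H^+$.
\end{proof}

\begin{defn}[Gate]
An element $t\in G$ is a gate of $[x,y]$ if $x\in tH^-$ and $y\in tH^+$. It is a gate of a directed line if it is a gate of some segment of that line.
\end{defn}

A gate remains a gate when the segment is prolonged. By the Gate Lemma, a segment with gate $t$ passes through $tT$. We order the gates of a segment or line by the order in which these tiles are visited.

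\subsection{Primes and Their Uniqueness Properties}

Define
$$M=\{u\in G: uo\in H^+,\ u^{-1}o\in H^-\},\qquad M_n=\{u\in M:|u|=n\}.$$
Note that $1\notin M$. An element of $M$ is \emph{prime} if it is not a product of two elements of $M$.

\begin{thm}\label{free}
\begin{enumerate}
\item[(a)] An element $w\ne1$ lies in $M$ if and only if $1$ is a gate of its axis.
\item[(b)] $M$ is a semigroup, freely generated by the primes, and $|uv|=|u|+|v|$ on $M$.
\item[(c)] Let $w=p_1\cdots p_m$ be a product of primes. The gates of $[o,wo]$ are the elements $p_1\cdots p_i$ with $0<i<m$. The gates of the axis of $w$ are, in order, the elements $w^jp_1\cdots p_i$ with $j\in\mathbb Z$ and $0\le i<m$.
\end{enumerate}
\end{thm}

The proof rests on the fact that successive gates are nested.

\begin{lem}\label{nest}
\begin{enumerate}
\item[(a)] If $u\in M$, then $uH^+\subset\Int H^+$ and $u^{-1}H^-\subset\Int H^-$.
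\item[(b)] If $t$ and $t'$ are gates of $[x,y]$, with $t$ before $t'$, then $t^{-1}t'\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\overline T\subset uH^-$, the wall $\partial H^+$ meets $uH^-$. A wall meets no tile, so by the Gate Lemma $\partial H^+$ misses $uH^+$. The set $uH^+$ is connected and touches $u\overline T\subset H^+$, so it lies in $\Int H^+$. The other inclusion is symmetric.

(b) Translate so that $t=1$, and write $u=t'$. Pick $x'\in\overline T\cap H^+$. By the Gate Lemma, $[x,x']\cup[x',y]$ meets $uT$. Take a wall separating $T$ from $uT$. Since $[x,y]$ visits $T$ first, both $x$ and $x'$ lie on the closed side of this wall that contains $T$. So $[x,x']$ misses $uT$. Hence $[x',y]\subset H^+$ meets $uT$, which gives $uo\in H^+$. Symmetrically, $o\in uH^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
If $1$ is a gate of the axis of $w$, then $w$ is a later gate, and $w\in M$ by Lemma \ref{nest}(b). Conversely, let $w\in M$ and let $x$ be on its axis. The half-planes $w^{-j}H^+$ increase strictly with $j$. They exhaust the plane because the walls are locally finite. So $w^jx\in H^+$ for large $j$, and likewise $w^{-j}x\in H^-$. This proves (a).

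If $u,v\in M$, then $uvo\in uH^+\subset H^+$ and $(uv)^{-1}o\in v^{-1}H^-\subset H^-$, so $uv\in M$. For $w\in M$ and $u\in G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $u\in M$ and $u^{-1}w\in M$;
\item[(ii)] $u$ is a gate of $[o,wo]$;
\item[(iii)] $u$ is a gate of the axis of $w$, strictly between the gates $1$ and $w$.
\end{enumerate}
Indeed, (i) gives (ii) by the definition of $M$. If (ii) holds, then $T\subset uH^-$ and $wT\subset uH^+$; since the axis visits $T$ and then $wT$, we get (iii). Lemma \ref{nest}(b) leads from (iii) back to (i).

In this situation $[o,wo]$ passes through $uT$, so $|w|=|u|+|u^{-1}w|$ by \eqref{walls}. Now let $1=t_0,t_1,\dots,t_m=w$ be the consecutive gates of the axis from $1$ to $w$. The elements $p_i=t_{i-1}^{-1}t_i$ lie in $M$. By the equivalence, every factorization of $w$ in $M$ is obtained by grouping the factors of $p_1\cdots p_m$. So this is the unique factorization into primes, and (b) and (c) follow.
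\end{proof}

\subsection{Counting Primes}

Let $a_n$ be the number of $u\in G$ of length $n$ for which $[o,uo]$ has no gate. By Theorem \ref{free}(c), there are at most $a_n$ primes of length $n$.

\begin{thm}\label{count}
There is $z\in(0,1)$ such that $\sum_{p\ \mathrm{prime}}z^{|p|}=1$ and $a_nz^n$ decays exponentially.
\end{thm}

We first check that $M$ comes close to every element of $G$.

\begin{lem}\label{padding}
For each $u\ne1$ there are $l,l'\in G$ of length $2$ with $lul'\in M_{|u|+4}$.
\end{lem}

\begin{proof}
Call two letters \emph{far} from each other if their sides of $T$ are at least a quarter turn apart. Their half-planes are then disjoint, by the angle estimate in the Gate Lemma. So if a shortest word begins with a letter far from $s^{-1}$, it stays shortest when $s$ is prefixed.

Fix a shortest word for $u$. Each letter is far from $2g+1$ of the $4g$ letters. Hence some $s$ is far from $s_+^{-1}$ and has $s^{-1}$ far from the first letter of the word. Prefixing $s$ and then $s_+$ gives a shortest word. Do the same to its inverse, with $s_-$ in place of $s_+$, and invert back. The result is a shortest word that begins with $s_+$ and ends with $s_-^{-1}$, so it represents an element of $M$.
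\end{proof}

The resulting map $u\mapsto lul'$ is at most $(4g)^4$-to-one. Thus $M_n\neq\emptyset$ for all $n\ge5$, and $\#M_n$ is unbounded. In particular there are at least two primes.

\begin{proof}[Proof of Theorem \ref{count}]
Suppose $|uv|=|u|+|v|$. By \eqref{walls}, no wall separates $uo$ from both $o$ and $uvo$. So a gate of $[o,uo]$ or of $[uo,uvo]$ is a gate of $[o,uvo]$. It follows that $a_{n+m}\le a_na_m$.

Next suppose that $u\neq1$ and $[o,uo]$ has no gate, and let $w=lul'$ be as in Lemma \ref{padding}. A gate $t$ of $[o,wo]$ is not a gate of $[lo,luo]$. So either $t\partial H^-$ is one of the two walls separating $o$ from $lo$, or $t\partial H^+$ is one of the two walls separating $luo$ from $wo$. By Lemma \ref{nest}, each of these four possibilities holds for at most one $t$. Hence $w$ has at most five prime factors. With $P(\zeta)=\sum_p\zeta^{|p|}$, we obtain for $\zeta>0$
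\begin{equation}\label{five}
\sum_{n\ge1}a_n\zeta^{n+4}\le(4g)^4\sum_{j=1}^5P(\zeta)^j .
\end{equation}

Let $z=\sup\{\zeta\geq0:P(\zeta)\le1\}$. By monotone convergence $P(z)\le1$. We have $z>0$ because $a_n\le(4g)^n$, and $z<1$ because $P(1)\ge2$. By \eqref{five}, $a_nz^n<1$ for some $n\geq 1$, and submultiplicativity turns this into exponential decay. Then $P$ converges beyond $z$, so it is continuous at $z$, and $P(z)=1$.
\end{proof}

Put $f_j=z^j\,\#\{\text{primes of length }j\}$, $r_0=1$, and $r_n=z^n\,\#M_n$ for $n\ge1$. Then $(f_j)$ is a probability distribution with an exponential tail. Unique factorization gives $r_n=\sum_{j\le n}f_jr_{n-j}$, so $r_n\le1$ by induction.

\subsection{The Correspondence with Conjugacy Classes}

Call a conjugacy class \emph{regular} if it meets $M$ and is not a proper power. For $w\in M$, let $L(w)$ be the length of the last prime factor of $w$.

\begin{thm}\label{correspondence}
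The class of each $w\in M_n$ belongs to $F_n$. For $\alpha\in F_n$ we have $\sum_{w\in\alpha\cap M}L(w)\le n$, with equality if $\alpha$ is regular. The number of classes in $F_n$ that are not regular is $o(z^{-n}/n)$.
\end{thm}

\begin{proof}
An element with $|w^j|=j|w|$ for all $j\geq1$ is shortest in its class, because $w=tvt^{-1}$ gives $j|w|\le j|v|+2|t|$. This proves the first claim.

Let $w=p_1\cdots p_m\in M_n$. By Theorem \ref{free}(a), $t^{-1}wt\in M$ exactly when $t$ is a gate of the axis of $w$. By Theorem \ref{free}(c), the conjugates of $w$ in $M$ are therefore the $m$ cyclic rotations of $p_1\cdots p_m$. They are distinct unless $w$ is a proper power, and their last factors have total length $n$. This proves the second claim.

If $w\in M_n$ equals $v^j$ with $j\ge2$, then $v$ has the same directed axis, so $v\in M_{n/j}$. There are at most $\sum_{d\le n/2}\#M_d\le nz^{-n/2}$ such elements.

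Finally, suppose that $\alpha\in F_n$ misses $M$. Then the axis of $w\in\alpha$ has no gate. Choose a point $x$ of the axis that lies on no wall, except the axis itself if that is a wall. After conjugating we may assume $x\in\overline T$. Since $w$ preserves each side of its axis, the walls separating $o$ from $w^jo$ are exactly those that cross $[x,w^jx]$ transversely. Hence $|w^j|=j|w|$, and so $|w|=n$. Moreover, a gate of $[o,wo]$ would be a gate of $[x,wx]$. So there are at most $a_n$ such classes, and Theorem \ref{count} finishes the proof.
\end{proof}

\section{The Self-Intersection Number}\label{sec:int}

For $u,w\ne1$, let $\iota(u,w)$ be the number of pairs of times at which the parametrized closed geodesics of $u$ and $w$ cross transversely. It is symmetric and depends only on the two conjugacy classes. Put $Q(w)=\frac12\iota(w,w)$. In a class that is not a proper power, the closed geodesic has the least possible number of self-intersections, counted as pairs of crossing branches \cite{fhs}. Thus $Q=N$ on regular classes.

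\subsection{The Distance Defined by a Curve}

The \emph{lifts} of $w$ are the translates of its axis by the cosets $t\langle w\rangle$, one for each coset. Let $d_w(x,y)$ be the number of lifts that have exactly one of the points $x,y$ strictly on their left. This is a $G$-invariant pseudometric on the plane, and it is additive along every geodesic. (Such distances are standard for geodesic currents; see \cite{bipp}.) Lifting one period of the closed geodesic of $u$ gives
\begin{equation}\label{period}
\iota(u,w)=d_w(x,ux)\qquad\text{for every $x$ on the axis of $u$.}
\end{equation}
Hence $\iota(u^j,w)=j\,\iota(u,w)$ for $j\ge1$. For any point $y$ this number is at most $j\,d_w(y,uy)+2d_w(x,y)$. Letting $j\to\infty$, we get
\begin{equation}\label{minimum}
\iota(u,w)\le d_w(y,uy)\qquad\text{for every point $y$.}
\end{equation}

\subsection{Properties of $\iota$ on $M$}

\begin{thm}\label{bilinear}
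For all $u,u_1,\dots,u_k,w\in M$,
$$\iota(u,w)\le2|u||w|,\qquad\Bigl|\iota(u_1\cdots u_k,w)-\sum_{i=1}^k\iota(u_i,w)\Bigr|\le2k|w|.$$
\end{thm}

\begin{proof}
The axis of $w$ passes through $T$, and by \eqref{walls} it crosses $|w|$ walls per period. So it visits at most $|w|$ tiles per period. Equivalently, at most $|w|$ lifts of $w$ meet any given tile. Hence each tile has $d_w$-diameter at most $|w|$.

No lift is a wall, so for $s\in\Omega$ a lift that meets $[o,so]$ meets $T$ or $sT$. Thus $d_w(o,so)\le2|w|$. The first inequality follows from \eqref{minimum} with $y=o$ and the triangle inequality.

For the second, put $t_0=1$ and $t_i=u_1\cdots u_i$. By Theorem \ref{free}(c), the axis of $t_k$ passes in order through points $x_i\in t_iT$, where we may take $x_k=t_kx_0$. So $\iota(t_k,w)=\sum_id_w(x_{i-1},x_i)$. The axis of $u_i$ meets $T$, so by \eqref{period} $\iota(u_i,w)$ is also the $d_w$-distance from a point of $t_{i-1}T$ to a point of $t_iT$. It therefore differs from $d_w(x_{i-1},x_i)$ by at most $2|w|$.
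\end{proof}

Expanding $\iota(uv,uv)$ in both arguments, we find for $u,v\in M$ that
\begin{align}
|Q(uv)-Q(u)-Q(v)-\iota(u,v)|&\le4|uv|,\label{quadratic}\\
|Q(uv)-Q(u)|&\le6|v||uv|.\label{lipschitz}
\end{align}

\section{Statistics}

\begin{thm}[Main Theorem]\label{Main}
There are constants $\kappa$ and $\sigma\ge0$ such that, as $n\to\infty$,
$$\frac{N_n-\kappa n^2}{n^{3/2}}\Longrightarrow\mathrm{Normal}(0,\sigma^2).$$
\end{thm}

We prove this first for a product of independent primes, and then pass to $F_n$ by Theorem \ref{correspondence}.

\subsection{The Random Word}

Let $X_1,X_2,\dots$ be independent primes with $\Prob(X_i=p)=z^{|p|}$, and let $\lambda=\E|X_1|$. A given $w\in M$ is one of the partial products $X_1\cdots X_i$ with probability $z^{|w|}$. So $r_n$ is the probability that some partial product has length $n$. The renewal theorem \cite[Chapter XIII]{feller} says that
\begin{equation}\label{renewal}
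r_n\longrightarrow1/\lambda,
\end{equation}
provided the integers $n$ with $r_n>0$ have greatest common divisor $1$. They do, by Lemma \ref{padding}.

For a random variable $Y$, we write $Y=O(a)$ if each absolute moment of $Y/a$ is bounded by a constant depending only on its order and on the presentation. Such bounds can be added and multiplied. A sum of $k$ independent centered variables that are $O(a)$ is $O(a\sqrt k)$, as one sees by expanding its even moments.

For $n\ge1$, let $W_n$ be the first partial product of length at least $n$. A last factor of length $j$ has at most $j$ possible starting positions, so $\Prob(L(W_n)=j)\le jf_j$. Therefore
$$L(W_n)=O(1)\qquad\text{and}\qquad|W_n|=n+O(1).$$

The function $\phi$ in the next lemma takes the place of the Hoeffding projection of \cite{chas-lalley,wroten}.

\begin{lem}\label{means}
There are a function $\phi:M\to\mathbb R$ and a constant $\kappa$ such that, for $u,v\in M$ and $j,n\ge1$:
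\begin{enumerate}
\item[(a)] $\E\,\iota(u,W_n)=n\phi(u)+O(|u|)$;
\item[(b)] $0\le\phi(u)\le2|u|$, \ $\phi(u^j)=j\phi(u)$, \ and $|\phi(uv)-\phi(u)-\phi(v)|\le4$;
\item[(c)] $\E\,\phi(W_n)=2\kappa n+O(1)$;
\item[(d)] $\E\,Q(W_n)=\kappa n^2+O(n\log 2n)$.
\end{enumerate}
\end{lem}

\begin{proof}
A real sequence with $|c_{n+m}-c_n-c_m|\le C$ stays within $C$ of $n\lim_j c_j/j$. This is Fekete's lemma applied to $c_n+C$ and to $C-c_n$.

Form $W'_m$ from the primes that follow $W_n$, stopping when its length is at least $m$. It is independent of $W_n$ and distributed as $W_m$. Also $W_nW'_m=W_{n+m}e$, where $e\in M\cup\{1\}$ and $|e|=O(1)$. Theorem \ref{bilinear} gives
$$\iota(u,W_{n+m})=\iota(u,W_n)+\iota(u,W'_m)+O(|u|),$$
and taking expectations proves (a). Part (b) follows from (a) and the corresponding properties of $\iota$, on dividing by $n$ and letting $n\to\infty$. By (b), $\phi(W_{n+m})=\phi(W_n)+\phi(W'_m)+O(1)$, which proves (c).

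By \eqref{quadratic} and \eqref{lipschitz},
$$Q(W_{n+m})=Q(W_n)+Q(W'_m)+\iota(W_n,W'_m)+O(n+m).$$
By (a) and (c), the cross term has mean $2\kappa nm+O(n+m)$. So $\delta_n=\E\,Q(W_n)-\kappa n^2$ satisfies $\delta_{n+m}=\delta_n+\delta_m+O(n+m)$, and repeated halving gives (d).
\end{proof}

\subsection{The Fluctuations}

Put $Z_n=(Q(W_n)-\kappa n^2)/n^{3/2}$ and $\sigma_b^2=\Var\phi(W_b)/\E|W_b|$.

\begin{thm}\label{clt}
The limit $\sigma=\lim\|Z_n\|_2$ exists and is finite, and $Z_n\Longrightarrow\mathrm{Normal}(0,\sigma^2)$. Moreover $|\sigma-\sigma_b|\le C/\sqrt b$ for all $b\ge1$, with $C$ independent of $b$.
\end{thm}

We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{blm}. If $R$ and $R_1,\dots,R_k$ are square-integrable functions of independent variables $B_1,\dots,B_k$, and $R_i$ does not depend on $B_i$, then $\Var R\le\sum_i\E(R-R_i)^2$.

\begin{proof}
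Fix $b$. Cut $X_1,X_2,\dots$ into consecutive blocks $B_1,B_2,\dots\in M$, ending each block as soon as its length is at least $b$. The blocks are independent copies of $W_b$, with mean length $\beta=b+O(1)$. Put $k=\lceil n/\beta\rceil$ and $V=B_1\cdots B_k$, where $n\ge b^3$ is large enough that $k\ge2$. With implied constants independent of both $n$ and $b$,
\begin{equation}\label{sizes}
b=O(\sqrt k),\quad kb=O(n),\quad b^2\sqrt k=O(n),\quad(k-1)b=n+O(k).
\end{equation}
Since $|B_i|-\beta=O(1)$, we have $|V|=n+O(\sqrt k)$. Both $V$ and $W_n$ are partial products, so \eqref{lipschitz} gives
\begin{equation}\label{WV}
Q(W_n)=Q(V)+O(n\sqrt k).
\end{equation}

Let $V_i=B_{i+1}\cdots B_kB_1\cdots B_{i-1}$, and set
$$R=Q(V)-n\sum_{j=1}^k\phi(B_j),\qquad R_i=Q(V_i)-n\sum_{j\ne i}\phi(B_j).$$
The element $V$ is conjugate to $B_iV_i$, and $Q(B_i)=O(b^2)$. So \eqref{quadratic}, Theorem \ref{bilinear} and \eqref{sizes} give
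$$Q(V)-Q(V_i)=\iota(B_i,V_i)+O(n)=\sum_{j\ne i}\iota(B_i,B_j)+O(n).$$
Given $B_i=u$, the terms of the last sum are independent and $O(|u|b)$, and each has mean $b\phi(u)+O(|u|)$. Since $|B_i|$ and $\phi(B_i)$ are $O(b)$, the sum equals
$$(k-1)b\,\phi(B_i)+O(kb)+O(b^2\sqrt k)=n\phi(B_i)+O(n).$$
Thus $R-R_i=O(n)$, and the Efron--Stein inequality gives $\Var R=O(kn^2)$.

Combine this with \eqref{WV} and $k=O(n/b)$, and note that $\E Z_n\to0$ by Lemma \ref{means}(d). We obtain
\begin{equation}\label{approx}
\limsup_{n\to\infty}\Bigl\|Z_n-\frac1{\sqrt n}\sum_{j=1}^k\bigl(\phi(B_j)-\E\phi(B_j)\bigr)\Bigr\|_2\le\frac C{\sqrt b}.
\end{equation}
As $n\to\infty$, the normalized sum has $L^2$ norm tending to $\sigma_b$, and it converges in law to $\mathrm{Normal}(0,\sigma_b^2)$ by the classical central limit theorem. So, for every $b$, all limit points of $\|Z_n\|_2$ lie within $C/\sqrt b$ of $\sigma_b$. Hence there is only one limit point $\sigma$, and $\sigma_b\to\sigma$. Testing against bounded Lipschitz functions and letting $b\to\infty$ in \eqref{approx} gives the convergence in law.
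\end{proof}

\subsection{From Random Words to Conjugacy Classes}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $h$ be a bounded Lipschitz function. Put $\omega_n=L(W_n)$ if $|W_n|=n$, and $\omega_n=0$ otherwise, so that $\omega_n=O(1)$. Each $w\in M_n$ equals $W_n$ with probability $z^n$, and $Q=N$ on regular classes. So Theorem \ref{correspondence} gives
\begin{equation}\label{transfer}
nz^n\sum_{\alpha\in F_n}h\Bigl(\frac{N(\alpha)-\kappa n^2}{n^{3/2}}\Bigr)=\E[\omega_nh(Z_n)]+o(1).
\end{equation}
By \eqref{renewal} and dominated convergence, $\E\,\omega_n=\sum_{j\le n}jf_jr_{n-j}\to1$.

Let $m=n-\lfloor n^{1/4}\rfloor$. By \eqref{lipschitz}, $n^{3/2}Z_n-m^{3/2}Z_m=O(n^{5/4})$, so $Z_n-Z_m\to0$ in $L^2$. On the event $n-|W_m|=j$, where $j\ge1$, we have $\E[\omega_n\mid W_m]=\E\,\omega_j$. Since $n-|W_m|\to\infty$ in probability, $\E[\omega_n\mid W_m]\to1$ in probability. Being bounded in $L^2$, it also converges in $L^1$. Therefore
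$$\E[\omega_nh(Z_n)]=\E[\omega_nh(Z_m)]+o(1)=\E\,h(Z_m)+o(1).$$
By Theorem \ref{clt}, this tends to the integral of $h$ against $\mathrm{Normal}(0,\sigma^2)$. The case $h=1$ reads $nz^n\,\#F_n\to1$, and dividing \eqref{transfer} by this quantity proves the theorem.
\end{proof}

\section{Positivity of Variance}

\begin{thm}\label{variance}
The constant $\sigma$ of Theorem \ref{Main} is positive.
\end{thm}

We show that $\sigma=0$ would make $\phi$ additive, and then that $\phi$ is not additive.

\subsection{Zero Variance Forces Additivity}

Criteria of the following kind are known for quasimorphisms along random walks \cite{bh}. Here a stopping argument is enough.

\begin{lem}\label{degenerate}
If $\sigma=0$, then $\phi(u)=2\kappa|u|$ for all $u\in M$.
\end{lem}

\begin{proof}
Put $\psi(u)=\phi(u)-2\kappa|u|$. If $\sigma=0$, Theorem \ref{clt} shows that $\Var\phi(W_b)$ is bounded in $b$. With Lemma \ref{means}(c), this gives a constant $K$ such that $\E|\psi(W_b)|\le K$ for all $b\geq1$.

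Suppose $\psi(u)\ne0$. Almost surely, for every $j$, the prime factorization of $u^j$ occurs as a run in $X_2,X_3,\dots$. Across this run, the value of $\psi$ on the partial products changes by at least $j|\psi(u)|-4$. So almost surely there is a first partial product $U$ with $|\psi(U)|>2K+5$.

Given $U$ with $|U|<n$, we have $W_n=UW'$, where $W'$ is distributed as $W_{n-|U|}$. Since $|\psi(W_n)|\ge|\psi(U)|-|\psi(W')|-4$, it follows that
$$K\ge\E|\psi(W_n)|\ge(K+1)\,\Prob(|U|<n).$$
This fails for large $n$.
\end{proof}

\subsection{$\phi$ Is Not Additive}

It is well known that resolving a crossing cannot increase intersection numbers; see for example \cite{mgt}. We need a strict decrease against the random word.

\begin{lem}\label{strict}
There are $u,v\in M$ with $\phi(uv)<\phi(u)+\phi(v)$.
\end{lem}

\begin{proof}
We first find two elements of $M$ whose axes cross. Take distinct primes $p$ and $q$. If a point $y$ lay in both $pH^+$ and $qH^+$, then $p$ and $q$ would be gates of $[o,y]$, and by Lemma \ref{nest}(b) one of them would not be prime. So $pH^+$ and $qH^+$ are disjoint half-planes in $H^+$. Likewise $p^{-1}H^-$ and $q^{-1}H^-$ are disjoint half-planes in $H^-$. There are two ways to match the latter pair with the former, and one of them is linked on the circle at infinity. By Theorem \ref{free}(c), the axes of $p$ and $q$ run from $p^{-1}H^-$ to $pH^+$ and from $q^{-1}H^-$ to $qH^+$, while the axes of $pq$ and $qp$ realize the other matching. So for $(u,v)=(p,q)$ or $(u,v)=(pq,qp)$, the axes of $u$ and $v$ cross at a point $x$.

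For any $w\in M$, apply \eqref{minimum} to $uv$ with $y=v^{-1}x$. Together with \eqref{period}, this gives
\begin{equation}\label{gain}
\begin{split}
&\iota(u,w)+\iota(v,w)-\iota(uv,w)\\
&\qquad\ge d_w(v^{-1}x,x)+d_w(x,ux)-d_w(v^{-1}x,ux)\ge2D(w),
\end{split}
\end{equation}
where $D(w)$ counts the lifts of $w$ that strictly separate $x$ from both $v^{-1}x$ and $ux$.

These three points are not collinear. So some line $\ell$ separates them in this way, and so does every line close to $\ell$. Choose $t_1,t_2\in G$ with $t_1o$ and $t_2o$ near the two ends of $\ell$ in the disk model. Lemma \ref{padding} gives $c=l\,t_1^{-1}t_2\,l'\in M$; put $t=t_1l^{-1}$. The tiles $tT$ and $tcT$ are within bounded hyperbolic distance of $t_1o$ and $t_2o$. So if these points were chosen near enough to the ends of $\ell$, every line meeting both $tT$ and $tcT$ has the separation property.

Whenever $w=w'cw''$ with $w',w''\in M\cup\{1\}$, the axis of $w$ meets $w'T$ and $w'cT$. Its translate by $tw'^{-1}$ is then counted by $D(w)$. Different prefixes $w'$ give different cosets $tw'^{-1}\langle w\rangle$, because $w_1'=w^jw_2'$ with $j\ge1$ would force $|w'_1|\ge|w|$. Counting these factorizations of $W_n$ by the length $i$ of $w'$, and using \eqref{renewal}, we get
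$$\E\,D(W_n)\ge\sum_{i=0}^{n-|c|}r_i\,z^{|c|}\sim\frac{nz^{|c|}}\lambda.$$
Now put $w=W_n$ in \eqref{gain}, take expectations, divide by $n$, and let $n\to\infty$. By Lemma \ref{means}(a), $\phi(u)+\phi(v)-\phi(uv)\ge2z^{|c|}/\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{variance}]
Word length is additive on $M$. If $\sigma$ were $0$, Lemma \ref{degenerate} would make $\phi$ additive too, contrary to Lemma \ref{strict}.
\end{proof}

\end{document}
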